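\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\newcommand{\field}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\ik}{\mathfrak{j}}
\newcommand{\is}{\mathfrak{s}}

\begin{document}

\title[Invariants of nonlinear Hopf actions]{Finitely generated invariants of
nonlinear Hopf actions on free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a finite-dimensional Hopf algebra act, not necessarily linearly, on a
noncommutative free associative algebra. We prove that if the invariants are
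finitely generated, then the free algebra has finite rank and is a finite
module over them. For semisimple Hopf algebras the converse holds. Among the
actions without constant terms, we determine those with finitely generated
invariants: they are cyclic gradings with scalar linear part which are strong
up to finite dimension. For pointed Hopf algebras over an algebraically closed
field of characteristic zero, no assumption on constant terms is needed. This
removes both the linearity and the generation hypothesis from a theorem of
Ferreira and Murakami.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=\field\langle X\rangle$ be a free associative algebra of rank at least
two over a field $\field$. An action on $R$ is called linear if it preserves
the span of $X$. The invariants of a finite group acting linearly form a free
algebra, by work of Lane~\cite{La76} and Kharchenko~\cite{Kh78}. For finite
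$X$, Dicks and Formanek~\cite{DF82} and Kharchenko~\cite{Kh84} found that this
algebra is finitely generated only when the group consists of scalars.
Koryukin~\cite{Ko84} then dealt with infinite linear groups.

Ferreira and Murakami~\cite{FM07} obtained the same criterion for linear
actions of finite-dimensional Hopf algebras generated by group-like and
skew-primitive elements, and suggested that it should hold in the pointed case
in general. They treated some linear gradings in \cite{FM08}. The strongest
result on linear actions known to us is that of Koryukin~\cite{Ko94}: if a
bialgebra acts linearly with finitely generated invariants, then the least
subspace $W$ of the span of $X$ such that $\field\langle W\rangle$ contains the
invariants is finite-dimensional and consists of semi-invariants of one weight.
For a finite-dimensional Hopf algebra, it only remains to check that $W$ is the
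whole span of $X$. We therefore regard the linear case as essentially his.

All of these results depend on linearity, as do the recent accounts of the
subject (see \cite{BDF26}). One cannot simply change variables. Whether finite
groups of automorphisms of free algebras are linearizable is an open
problem~\cite{NU26}, and Hopf actions need not be linearizable, even when their
invariants are finitely generated (Example~\ref{ex:two}).

Here we consider arbitrary actions of an arbitrary finite-dimensional Hopf
algebra $H$, which we may take to act inner faithfully. We prove three results.
First, if the algebra of invariants $R^H$ is finitely generated, then $X$ is
finite and $R$ is a finitely generated $R^H$-module; the converse holds when
$H$ is semisimple (Theorem~\ref{th:finite}). Second, suppose that $H$ preserves
the ideal $I$ generated by $X$. Then $R^H$ is finitely generated if and only if
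$X$ is finite and the action is a $\Z_n$-grading $R=\bigoplus R_{(i)}$ such that
$I/I^2$ lies in degree $1$ and each $R_{(i)}R_{(j)}$ has finite codimension in
$R_{(i+j)}$ (Theorem~\ref{th:main}). Both statements hold over any field, and
the second contains the theorem of \cite{FM07}. Third, over an algebraically
closed field, finite generation forces $H$ to preserve an ideal of codimension
one, provided that $H$ is pointed and the characteristic is zero, or that $H$
is the algebra of any finite group other than a $p$-group in characteristic $p$
(Theorem~\ref{th:pointed}). So the second result covers every action of these
Hopf algebras.

For semisimple $H$ preserving $I$, one could see that the action on $I/I^2$ is
scalar by passing to an associated graded algebra, as Drensky~\cite{Dr94} did
for Lie algebras. In general invariants do not lift from the graded algebra,
and we argue differently. We extend the action to the free field, whose
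invariants under finite groups were recently studied in \cite{DV25}. We then
apply the Schreier technique of Lewin~\cite{Le69} and of Rosenmann and
Rosset~\cite{RR94} to the smash product.

\section{Notation}

Throughout, $|X|\geq 2$, $R=\field\langle X\rangle$, and $H$ is a Hopf algebra
of finite dimension $d$ for which $R$ is a left $H$-module algebra. We assume
that the action is \emph{inner faithful}, that is, no nonzero Hopf ideal
annihilates $R$. This can be arranged by passing to a quotient of $H$, which
does not change the invariants. Standard facts on Hopf algebras are taken from
\cite{Mo93}.

We write $S=R^H$ and $K=H^*$, and we let $\rho\colon R\to R\otimes K$ be the
coaction dual to the action. The smash product $A=R\#H$ is free of rank $d$ as
a left and as a right $R$-module. In it we have
$hr=\sum (h_{(1)}\cdot r)h_{(2)}$, so $S$ commutes with $H$.

Fix a nonzero left integral $t\in H$. Thus $ht=\varepsilon(h)t$ and
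$th=\alpha(h)t$ for all $h\in H$, where $\alpha$ is a character of $H$. The set
$T=t\cdot R$ is an ideal of $S$, and $T=S$ if $H$ is semisimple. Moreover
$$
At=Rt,\qquad tA=tR,\qquad trt=(t\cdot r)t\quad (r\in R).
$$
Put
$$
J=AtA=RtR,\qquad B=A/J.
$$
For noetherian algebras, this quotient is the one used to define pertinency in
\cite{BHZ19}.

A \emph{point} is an ideal $I$ of codimension one in $R$, and $H$ \emph{fixes}
it if $H\cdot I\subseteq I$. After subtracting scalars from the free generators
we have $X\subseteq I$, and then fixing $I$ means that the action has no
constant terms. The $H$-module $I/I^2$ is the \emph{linear part} of the action
at $I$. An $H$-module is \emph{scalar} if $H$ acts on it through a single
character, that is, through a group-like element of $K$.

An action of $(\field\Z_n)^*$ is the same as a grading
$R=\bigoplus_{i\in\Z_n}R_{(i)}$. If $p_i$ is the basis dual to $\Z_n$, we can
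take $t=p_0$. Since $p_0r=rp_{-j}$ for $r\in R_{(j)}$, we get
\begin{equation}\label{eq:graded}
B\cong\bigoplus_{i,j\in\Z_n}R_{(i+j)}/R_{(i)}R_{(j)}.
\end{equation}
We call the grading \emph{almost strong} if this space is finite-dimensional.

\section{A sufficient condition}

We begin with the easier direction. The following lemma is well known (compare
\cite{Le67}).

\begin{lemma}\label{le:cofinite}
Let $\ik$ be an ideal of finite codimension in a finitely generated algebra
$\Lambda$. Then $\ik$ is finitely generated as a right ideal, as a left ideal,
and as an algebra without unity. Also $\ik^2$ has finite codimension.
\end{lemma}

\begin{proof}
Choose a finite-dimensional generating subspace $W$ with $1\in W$ and
$\Lambda=W+\ik$, and let $Y=W^2\cap\ik$. Then $W^2=W+Y$, so
$W^n\subseteq W^{n-1}+YW^{n-2}$ for $n\geq2$. By induction
$\Lambda=\sum_{i\geq0}Y^iW$, whence $\ik=\sum_{i\geq1}Y^iW$. So $\ik$ is
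generated by $Y$ as a right ideal and by $YW$ as an algebra. The statement on
left ideals is symmetric. Finally, $\ik/\ik^2$ is a finitely generated
$\Lambda/\ik$-module.
\end{proof}

The last part of the next proof follows the method of Montgomery and
Small~\cite{MS81}.

\begin{theorem}\label{th:suff}
Suppose that $X$ is finite and $\dim B<\infty$. Then $R$ is finitely generated
as a left and as a right $S$-module. If moreover $T=S$, then $S$ is a finitely
generated algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:cofinite}, $J=\sum_iAtr_i$ for finitely many $r_i\in R$. Then
$tJ=t\sum_iTr_i$, and this has finite codimension in $tA=tR$. As $r\mapsto tr$
is injective, $\sum_iTr_i$ has finite codimension in $R$. So $R$ is a finitely
generated left $S$-module. The other side is symmetric.

By the same lemma, $J=\sum_{i\geq1}(UtU)^i$ for a finite-dimensional subspace
$U$ of $R$. Hence
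$$
T^2t=tJt=\sum_{i\geq1}(t\cdot U)(t\cdot U^2)^{i-1}(t\cdot U)\,t.
$$
If $T=S$, it follows that $S$ is generated by $t\cdot U+t\cdot U^2$.
\end{proof}

\section{Extension to the free field}

For a nonlinear action it is not even evident that $S\neq\field$. We shall
produce enough invariants by working in the free field $D$, the universal field
of fractions of $R$.

We use the following facts from \cite[Chapters 2, 3 and 7]{Co06}. One-sided
ideals of $R$ are free, of unique rank. Finitely generated submodules of
finitely presented modules are finitely presented. Such a module $M$ has a
resolution $0\to R^m\to R^n\to M\to0$, and its characteristic $\chi(M)=n-m$ is
additive on exact sequences. The division ring $D$ is obtained from $R$ by
universally inverting the full matrices. The module $M$ is the cokernel of a
full matrix if and only if $\chi(M)=0$ and $\chi(Y)\geq0$ for every finitely
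generated submodule $Y$. In that case $D\otimes_RM=0$, and the finitely
presented quotients of $M$ have $\chi\leq0$.

We also use that the centre of $D$ is $\field$, and that every element of $D$
algebraic over $\field$ lies in $\field$. Both facts can be read off from the
embedding of $D$ in the Malcev--Neumann field of the free group on $X$
\cite{Le74}.

\begin{proposition}\label{pr:extend}
The action of $H$ on $R$ extends to a module algebra structure on $D$.
\end{proposition}

\begin{proof}
It suffices to show that $\rho(a)$ is invertible over $D\otimes K$ for every
full $n\times n$ matrix $a$. Indeed, $\rho$ then extends to an algebra map
$D\to D\otimes K$. This map is a coaction, because ring homomorphisms on $D$
are determined by their restrictions to $R$.

Let $M=R^n/R^na$ and $Z=A\otimes_RM=A^n/A^na$. For a finitely presented left
$R$-module $Y$ we have $\chi(A\otimes_RY)=d\chi(Y)$. In particular $\chi(Z)=0$.
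A finitely generated $R$-submodule $Y$ of $Z$ satisfies
$\chi(Y)=-\chi(Z/Y)\geq-nd$. So these characteristics have a least value $-c$,
with $c\geq0$. Choose $Y$ attaining it. The module $(Y+1\otimes M)/Y$ is a
finitely presented quotient of $M$, so adding $1\otimes M$ to $Y$ does not
increase $\chi(Y)$. We may therefore assume that $1\otimes M\subseteq Y$. The
multiplication map $A\otimes_RY\to Z$ is then onto. Let $L$ be its kernel.

The rule $rh\otimes z\mapsto\sum rh_{(1)}z\otimes h_{(2)}$ defines an
isomorphism of $R$-modules $A\otimes_RZ\to Z\otimes H$, where $R$ acts on the
first factor of $Z\otimes H$. It turns multiplication into
$\mathrm{id}\otimes\varepsilon$. Hence $L$ is isomorphic to a finitely
generated submodule of $Z^{d-1}$. Filtering by the coordinates gives
$\chi(L)\geq-(d-1)c$. Therefore
$$
0=\chi(Z)=d\chi(Y)-\chi(L)\leq-c.
$$
So $c=0$ and $D\otimes_RZ=0$.

This says that right multiplication by $a$ is surjective on
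$(D\otimes_RA)^n=(D\otimes H)^n$. That map is the action of $\rho(a)$, where
$K$ acts on $H$ by $h\leftharpoonup f=\sum f(h_{(1)})h_{(2)}$. Since $H$ is a
free $K$-module of rank one, $\rho(a)$ has a left inverse over the artinian
ring $D\otimes K$. Thus it is invertible.
\end{proof}

The next proof combines the bound on $[D:D^H]$ from \cite{BCF90} with the
classical shortest-relation argument for generalized identities.

\begin{proposition}\label{pr:galois}
In $D\#H$ we have $DJ=JD=D\#H$. In particular, $J$ has zero left and right
annihilators in $A$, and $H$ acts faithfully on $R$.
\end{proposition}

\begin{proof}
Let $E$ be a division subring of $D$ whose centralizer in $D$ is $\field$. We
claim that
\begin{equation}\label{eq:gpi}
\sum_ia_ieb_i=0\ \text{ for all }e\in E\quad\Longrightarrow\quad
\sum_ia_i\otimes b_i=0\ \text{ in }D\otimes_{\field}D.
\end{equation}
We may take the $a_i$ linearly independent over $\field$. If the identity has a
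nonzero solution $(b_i)$, take one with the fewest nonzero entries, and multiply
it on the right so that one entry is $1$. For $e\in E$, the tuple
$(eb_i-b_ie)$ is a shorter solution, hence zero. So all $b_i$ lie in $\field$,
contrary to the independence of the $a_i$.

Now let $E=D^H$. The $D\#H$-module $D$ is simple, and its endomorphisms are the
right multiplications by elements of $E$. By the density theorem, $D$ has
dimension at most $d$ as a right $E$-space. So $\End(D_E)$ has dimension at
most $d$ as a left $D$-space. It contains the right multiplications by the
elements of the centralizer $C$ of $E$. By \eqref{eq:gpi}, applied to $D$
itself, $\field$-independent elements of $C$ give $D$-independent operators.
Hence $\dim_{\field}C\leq d$, so $C=\field$, and \eqref{eq:gpi} applies to $E$.

Let $\sum a_ih_i\in D\#H$ annihilate $D$, with the $a_i\in D$ linearly
independent over $\field$. Applying it to $ex$, where $e\in E$ and $x\in D$,
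gives $\sum a_ie(h_i\cdot x)=0$. Thus $h_i\cdot x=0$ for all $i$ and $x$. So
the annihilator of $D$ in $D\#H$ is $D\otimes N$, where $N$ is the annihilator
of $D$ in $H$. As $D\otimes N$ is an ideal, we have
$\sum(h_{(1)}\cdot x)\otimes h_{(2)}\in D\otimes N$ for $h\in N$ and $x\in D$.
This means that $\Delta(N)\subseteq N\otimes H+H\otimes N$. Also
$\varepsilon(N)=N\cdot1=0$. A bi-ideal of a finite-dimensional Hopf algebra is
a Hopf ideal, so $N=0$. Thus the artinian ring $D\#H$ has a faithful simple
module, and it is simple.

The set $JD=RtD$ is a finite-dimensional right $D$-space, stable under
multiplication by $H$ on both sides. The elements $x\in D$ with
$xJD\subseteq JD$ form a subring containing $R$. This subring is closed under
inverses, by finite dimensionality, so it is all of $D$. Hence $JD$ is a nonzero
ideal, and $JD=D\#H$. Symmetrically $DJ=D\#H$. The assertion on annihilators
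follows. Finally, $h\cdot R=0$ implies $hJ=0$.
\end{proof}

\section{Finiteness over the invariants}

The first paragraph of the next proof is the analogue for free algebras of
M.~Hall's theorem on subgroups of free groups (see \cite{Le69,RR94}). We include
it because we need to transfer it to $A$.

\begin{lemma}\label{le:hall}
Let $X$ be finite and let $N$ be a finitely generated submodule of the right
$A$-module $A^m$. There is an $H$-stable ideal $\ic$ of finite codimension in
$R$ such that the $A$-module $F=N+A^m\ic$ has the following properties:
\begin{enumerate}
\item every $A$-linear map $N\to A$ extends to $F$;
\item if $F\neq N$, then $\Hom_A(F/N,A)\neq0$.
\end{enumerate}
The analogous statement holds for left modules.
\end{lemma}

\begin{proof}
Choose a basis $\{e_i\}$ of $A^m$ as a right $R$-module. Order the monomials
$e_iw$, where $w$ is a word in $X$, first by length and then lexicographically.
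By repeated reduction, $N$ has a finite set of $R$-module generators none of
whose leading monomials is an initial segment of another. Call these leading
monomials forbidden. The leading monomial of a nonzero element of $N$ begins
with a forbidden one, and the monomials which do not so begin span $A^m$ modulo
$N$. Let $l$ exceed the lengths of the forbidden monomials. Let $P$ be the span
of the monomials of length at least $l$ which do not begin with a forbidden one.
Then $P$ is a free $R$-submodule, $N\cap P=0$, and $N\oplus P$ has finite
codimension in $A^m$.

Let $\ic_0$ be the annihilator in $R$ of $A^m/(N\oplus P)$, and let
$\ic=\{r\in R:H\cdot r\subseteq\ic_0\}$. This is an $H$-stable ideal of finite
codimension. As $R$-modules, $F=N\oplus(F\cap P)$. So every $R$-linear map
$N\to R$ extends to $F$, and $\Hom_R(F/N,R)\neq0$ unless $F=N$.

It remains to recall that $A$ is a Frobenius extension of $R$. Take a nonzero
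$\lambda\in K$ with $\sum h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ for all $h$. The
map $\Phi\colon A\to R$, $rh\mapsto\lambda(h)r$, is an $R$-bimodule map, and the
form $\lambda(hh')$ on $H$ is nondegenerate. So the pairing $\Phi(ab)$ identifies
$A$ with $\Hom_R(A,R)$, on either side. Hence the functors $\Hom_A(-,A)$ and
$\Hom_R(-,R)$ are isomorphic on $A$-modules, and (1) and (2) follow.
\end{proof}

\begin{theorem}\label{th:finite}
Consider the following conditions:
\begin{enumerate}
\item $R^H$ is a finitely generated algebra;
\item $X$ is finite and $R$ is a finitely generated right (or left)
$R^H$-module;
\item $X$ is finite and $\dim B<\infty$.
\end{enumerate}
Then {\rm(1)} implies {\rm(2)}, and either version of {\rm(2)} is equivalent to
{\rm(3)}. If $T=S$, in particular if $H$ is semisimple, all three conditions
are equivalent.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:suff}, it is enough to derive (3) from (2) and from (1).

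Assume (2), say $R=\sum_ir_iS$ with finitely many $r_i$. Then $J=\sum_ir_itR$
is a finitely generated right ideal of $A$. Apply Lemma~\ref{le:hall} to
$N=J\subseteq A$. Since $FJ\subseteq J$, the image of an $A$-linear map
$F/J\to A$ lies in the left annihilator of $J$, which is zero. Hence $F=J$. So
$A\ic\subseteq J$ and $\dim B<\infty$. The left version is symmetric.

Assume (1). By Proposition~\ref{pr:galois} we can write
\begin{equation}\label{eq:one}
1=\sum_{i=1}^mu_itb_i=\sum_{j=1}^mc_jtv_j,
\qquad b_i,c_j\in R,\quad u_i,v_j\in D.
\end{equation}
There is a finite subset $X_0$ of $X$ such that the division subalgebra $D_0$
generated by $X_0$ contains $S$ and the $u_i$. Each $x\in X$ equals
$\sum_iu_i\,(t\cdot(b_ix))$, and so lies in $D_0$. If $X$ were infinite, the
automorphism of $D$ exchanging two generators outside $X_0$ would fix $D_0$
pointwise without fixing $X$. So $X$ is finite.

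By \eqref{eq:one}, the maps $A\to A^m$ given by
$$
\varphi(a)=(tb_ia)_i,\qquad\varphi'(a)=(ac_jt)_j
$$
are injective. The first is right $A$-linear and the second is left
$A$-linear. Apply Lemma~\ref{le:hall} to their images and intersect the two
resulting ideals. We obtain an ideal $\ic$ of finite codimension in $R$ and
maps
$$
\pi\colon\varphi(A)+A^m\ic\to A,\qquad\pi'\colon\varphi'(A)+\ic A^m\to A,
$$
respectively right and left $A$-linear, with
$\pi\varphi=\pi'\varphi'=\mathrm{id}$.

Put $\is=S\cap\ic$. Since $S$ is finitely generated, $\is^2$ has finite
codimension in $S$, by Lemma~\ref{le:cofinite}. As $tAt\subseteq St$, the
subspace
$$
A_0=\{a\in A:tb_iac_jt\in\is^2t\text{ for all }i,j\}
$$
has finite codimension in $A$. Let $a\in A_0$. Since
$\is^2t=\is t\is\subseteq\ic J\ic$, we have $\varphi(ac_jt)\in(A^m\ic)J\ic$ for
each $j$. Applying $\pi$ gives $ac_jt\in J\ic$. Thus
$\varphi'(a)\in J(\ic A^m)$, and applying $\pi'$ gives $a\in J$. Therefore
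$A_0\subseteq J$ and $\dim B<\infty$.
\end{proof}

A Hopf subalgebra of $H$ acts faithfully, by Proposition~\ref{pr:galois}, and
its invariants contain $S$. So condition (2), and with it condition (3), passes
to Hopf subalgebras.

\section{Finitely generated invariants}

We can now prove the main theorem. The first step of the proof is a filtered
version of the argument with maximal initial segments used for linear actions
in \cite{Ko84,Ko94,FM07}. The second step shows that a scalar linear part leaves
no room for a larger Hopf algebra acting through terms of higher order.

\begin{theorem}\label{th:main}
Let $\field$ be any field and let $H$ be a finite-dimensional Hopf algebra
acting inner faithfully on $R=\field\langle X\rangle$, where $|X|\geq2$. Suppose
that $H$ fixes a point $I$. The following are equivalent:
\begin{enumerate}
\item $R^H$ is a finitely generated algebra;
\item $X$ is finite and $R$ is a finitely generated $R^H$-module;
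\item $X$ is finite, $H\cong(\field\Z_n)^*$ for some $n\geq1$, and the action is
an almost strong $\Z_n$-grading for which $I/I^2$ lies in degree $1$.
\end{enumerate}
In particular, these conditions force $H$ to be commutative and semisimple, and
the linear part of the action to be scalar.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:finite} and \eqref{eq:graded}, (3) implies (1) and (1)
implies (2). Assume (2). Then $\dim B<\infty$, and $R$ is finitely generated
over $S$ on both sides. We may suppose that $X\subseteq I$. Put $V=I/I^2$ and
$S_+=S\cap I$.

\emph{Step 1: $V$ is scalar.} The right ideal $S_+R$ has finite codimension, so
$\ia=S_+R+I^N$ is independent of $N$ for large $N$. It is an $H$-stable right
ideal contained in $I$, and
\begin{equation}\label{eq:a}
\ia=S_+R+\ia I^l\qquad\text{for all }l\geq1.
\end{equation}
In particular $H$ acts trivially on $\ia/\ia I$. Since $\ia I^l$ is the direct
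sum of the spaces $\ia w$ over the words $w$ of length $l$, multiplication gives
$$
\ia I^l/\ia I^{l+1}\cong(\ia/\ia I)\otimes V^{\otimes l}.
$$

Let $e\geq0$ be least with $I^{e+1}\subseteq\ia$. Put $\ib=\ia+I^e$ and
$U=\ib/\ia\neq0$. Then $\ib I\subseteq\ia$, and multiplication is an isomorphism
of $H$-modules
\begin{equation}\label{eq:UV}
U\otimes V\cong\ib I/\ia I\subseteq\ia/\ia I.
\end{equation}
So $U\otimes V$ is a trivial module. If $(f_{ab})$ and $(g_{ij})$ are matrices
over $K$ of the coactions on $U$ and $V$, this says that
$f_{ab}g_{ij}=\delta_{ab}\delta_{ij}$. Hence $f_{11}$ is invertible. Writing
$\gamma=f_{11}^{-1}$, we get $g_{ij}=\delta_{ij}\gamma$ and
$f_{ab}=\delta_{ab}\gamma^{-1}$. Thus $\gamma$ is group-like, and $V$ and $U$
are scalar.

\emph{Step 2: $K$ is spanned by the powers of $\gamma$.} Let $K_0$ be their
span. By inner faithfulness it is enough to prove that
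$\rho(R)\subseteq R\otimes K_0$. Suppose not. By Step 1 there is a largest
$j\geq1$ such that $\rho(X)$ lies in the subalgebra
$R\otimes K_0+I^{j+1}\otimes K$. This subalgebra then contains $\rho(R)$. For
$x\in X$ write
$$
\rho(x)=\rho_0(x)+\rho_1(x),\qquad
\rho_0(x)\in x\otimes\gamma+I^2\otimes K_0,\quad
\rho_1(x)\in I^{j+1}\otimes K.
$$
Let a bar denote passage to the $K_0$-bimodule $\bar K=K/K_0$ in the last tensor
factor. Let $\theta(x)\in V^{\otimes(j+1)}\otimes\bar K$ be the class of
$\bar\rho(x)$ modulo $I^{j+2}\otimes\bar K$. By the choice of $j$, some
$\theta(x)$ is nonzero.

We have $\bar\rho(sr)=s\bar\rho(r)$ for $s\in S_+$ and $r\in R$, and
$\ia I^{j+1}$ is $H$-stable. So \eqref{eq:a} gives
$\bar\rho(\ia)\subseteq\ia I^{j+1}\otimes\bar K$. Choose $u\in\ib\setminus\ia$,
and write $\rho(u)=u\otimes\gamma^{-1}+a$ with $a\in\ia\otimes K$. For $x\in X$
we have $ux\in\ia$. Expanding $\rho(ux)=\rho(u)\rho(x)$ therefore yields
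\begin{equation}\label{eq:key}
(u\otimes\gamma^{-1})\bar\rho(x)+\bar a\rho_0(x)\in\ia I^{j+1}\otimes\bar K.
\end{equation}
The first summand lies in $\ia I^j\otimes\bar K$, because $uI\subseteq\ia$.
Right multiplication by $\rho_0(x)$ induces, for each $l$, an injective map
$$
(\ia I^l/\ia I^{l+1})\otimes\bar K\to(\ia I^{l+1}/\ia I^{l+2})\otimes\bar K,
$$
which appends the letter $x$ and multiplies the last factor by $\gamma$. It
follows that $\bar a\in\ia I^{j-1}\otimes\bar K$.

Now read \eqref{eq:key} in $(\ia/\ia I)\otimes V^{\otimes j}\otimes\bar K$. The
first summand is obtained from $\gamma^{-1}\theta(x)$ by applying the map
$V\to\ia/\ia I$, $v\mapsto uv$, to the first tensor factor. This map is
injective by \eqref{eq:UV}. The second summand is an element independent of $x$
with the letter $x$ appended. Applying a left inverse of $v\mapsto uv$, we find
$Y\in V^{\otimes j}\otimes\bar K$ such that
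$$
\theta(x)=Yx\qquad\text{for all }x\in X.
$$
Here elements of $V^{\otimes l}\otimes\bar K$ are regarded as combinations of
words with coefficients in $\bar K$.

The same argument with left and right interchanged, starting from $RS_+$, gives
$Y'$ with $\theta(x)=xY'$ for all $x\in X$. Since $j\geq1$, every word occurring
in $Y$ must then begin with $x$, for every $x\in X$. As $|X|\geq2$, we get
$Y=0$. So all $\theta(x)$ vanish, a contradiction.

Thus $K=\field\Z_n$, where $n$ is the order of $\gamma$, and the action is a
grading in which $V$ has degree $1$. It is almost strong by \eqref{eq:graded}.
\end{proof}

In particular we recover the linear case, with no hypothesis on the generators
of $H$.

\begin{corollary}\label{co:linear}
If $H$ acts linearly, then $R^H$ is finitely generated if and only if $X$ is
finite and the span of $X$ is a scalar $H$-module.
\end{corollary}

\begin{proof}
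Necessity follows from Theorem~\ref{th:main}. If $H$ acts on the span of $X$
through a character of order $n$, then $R^H$ is generated by the words of length
$n$.
\end{proof}

\section{Actions with constant terms}

We now remove the assumption that a point is fixed. Let $C$ be a group of
group-like elements of $H$ which fixes a point $I$ and whose order is invertible
in $\field$. Put $A'=R\#\field C$. For a character $\psi$ of $C$, let
$\field_\psi$ be the left $A'$-module $R/I$ on which $C$ acts through $\psi$.

\begin{lemma}\label{le:ext}
Suppose that $\dim B<\infty$, that $\psi\neq\alpha|_C$, and that the $A$-module
$M=A\otimes_{A'}\field_\psi$ is simple. Then $\Ext^1_{A'}(\field_\psi,M')=0$ for
every quotient $M'$ of the $A'$-module $M$.
\end{lemma}

\begin{proof}
As $|C|$ is invertible, $\Ext_{A'}^i=(\Ext_R^i)^C$, and this vanishes for
$i\geq2$. Since $A$ is a projective right $A'$-module,
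$\Ext^i_A(M,-)=\Ext^i_{A'}(\field_\psi,-)$. So this functor is right exact for
$i=1$, and it suffices to show that $\Ext^1_A(M,M)=0$.

Suppose otherwise. Starting from $M_0=0$ and $M_1=M$, we construct $A$-modules
$M_l$ such that $M_{l-1}$ is the only maximal submodule of $M_l$ and
$M_l/M_{l-1}\cong M$. Given $M_l$, choose an extension
$0\to M_l\to M_{l+1}\to M\to0$ whose class has nonzero image in
$\Ext^1_A(M,M_l/M_{l-1})$. A proper submodule of $M_{l+1}$ mapping onto $M$
would meet $M_l$ inside $M_{l-1}$, and would split that image. So $M_l$ is the
only maximal submodule of $M_{l+1}$. In particular every $M_l$ is cyclic.

The $H$-module $M=H\otimes_{\field C}\field_\psi$ is projective. For $c\in C$ we
have $\alpha(c)\,t\otimes1=tc\otimes1=\psi(c)\,t\otimes1$, so $t\otimes1=0$ and
$tM=0$. By projectivity $M_l\cong M^l$ as $H$-modules, and hence $tM_l=0$. Thus
the $M_l$ are cyclic $B$-modules of unbounded dimension, which is impossible.
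\end{proof}

We shall also need the following result of Smith theory
\cite[Theorem 7.5 and its Corollary]{Se09}. Let a group of prime order $\ell$
act algebraically on an affine space over an algebraically closed field of
characteristic different from $\ell$. If the set of fixed points is finite, then
it has exactly one element.

\begin{theorem}\label{th:pointed}
Let $\field$ be algebraically closed, and assume one of the following:
\begin{enumerate}
\item $H=\field G$, where $G$ is a finite group which is not a $p$-group if
$\field$ has characteristic $p>0$;
\item $H$ is pointed and $\field$ has characteristic zero.
\end{enumerate}
If $R^H$ is finitely generated, then $H$ is the algebra of a cyclic group and
fixes a point. Consequently $R^H$ is finitely generated if and only if condition
{\rm(3)} of Theorem~\ref{th:main} holds at some fixed point.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:finite}, $X$ is finite and $R$ is a finitely generated module
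over the invariants of every Hopf subalgebra of $H$. So Theorem~\ref{th:main}
applies to any Hopf subalgebra which fixes a point. In particular, a group of
group-like elements fixing a point $I$ is cyclic, has order invertible in
$\field$, and acts on $I/I^2$ by a faithful scalar character.

The points form the affine space $\field^X$. Group-like elements act on it by
polynomial automorphisms, and $I/I^2$ is its cotangent space at $I$. So the
fixed points of a group-like element $g\neq1$ are isolated. By Smith theory, if
the order of $g$ is a prime different from the characteristic, then $g$ fixes
exactly one point.

\emph{Case} (1). We may assume $G\neq1$. Then $G$ has an element of prime order
different from the characteristic. Let $I$ be its fixed point and let $C\neq1$
be the stabilizer of $I$. Each nontrivial element of $C$ has a power of prime
order, whose only fixed point is $I$. So $C$ acts freely on the other points.

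Choose a character $\psi\neq1$ of $C$; here $\alpha=\varepsilon$. As an
$R$-module, $M=A\otimes_{A'}\field_\psi$ is the direct sum of the pairwise
nonisomorphic lines $R/I'$, where $I'$ runs through the $G$-orbit of $I$. Since
$G$ permutes these lines transitively, $M$ is simple. Suppose that the orbit
contains a point $I'\neq I$. The lines belonging to the $C$-orbit of $I'$ span
an $A'$-direct summand $M'\cong\Hom_R(A',R/I')$ of $M$. Therefore
$$
\Ext^1_{A'}(\field_\psi,M')\cong\Ext^1_R(R/I,R/I').
$$
The resolution $0\to R^{|X|}\to R\to R/I\to0$ shows that this space has
dimension $|X|-1>0$, contradicting Lemma~\ref{le:ext}. Hence $G=C$.

\emph{Case} (2). Let $G$ be the group of group-like elements. By case (1), it is
enough to show that $H=\field G$. Suppose not. By the Taft--Wilson theorem
\cite[Theorem 5.4.1]{Mo93}, there are $g\in G$ and $\delta\notin\field G$ with
$\Delta(\delta)=\delta\otimes1+g\otimes\delta$. Diagonalizing conjugation by
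$g$, we may assume that $g\delta=q\delta g$ for some $q\in\field$. Replace $H$
by the Hopf subalgebra generated by $g$ and $\delta$; condition (3) of
Theorem~\ref{th:finite} still holds. If $q=1$, then $H$ is commutative. In
characteristic zero it is then cosemisimple, and so it is spanned by group-like
elements, which is false. Thus $q\neq1$ and $g\neq1$.

Let $C=\langle g\rangle$ and $n=|C|$. By case (1), $g$ fixes a point $I$ and
acts on $I/I^2$ by a primitive $n$-th root of unity $\zeta$. As $H$ is not
commutative, it does not fix $I$. So $\delta\cdot I\not\subseteq I$, whereas
$\delta\cdot I^2\subseteq I$. We can therefore choose $x\in I$ with
$$
g\cdot x=\zeta x,\qquad\delta\cdot x=1+y,\qquad y\in I.
$$
From $g\cdot(1+y)=q\zeta(1+y)$ we get $q\zeta=1$ and $g\cdot y=y$. In particular
$q$ has order $n$. By the $q$-binomial formula $\delta^n$ is primitive, and
hence zero.

Choose a character $\psi\neq\alpha|_C$ of $C$. The module
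$M=A\otimes_{A'}\field_\psi$ is spanned by the elements $m_i=\delta^i\otimes1$,
$0\leq i<n$. Here $m_0\neq0$ and $gm_i=q^i\psi(g)m_i$, and these $n$ eigenvalues
are distinct. In $A$ we have
$r\delta=\delta\,(g^{-1}\cdot r)-(\delta g^{-1})\cdot r$ for $r\in R$. By
induction, $Im_i$ lies in the span of $m_0,\dots,m_{i-1}$. Comparing eigenvalues
of $g$ then gives $ym_i=0$. The relation $\delta x-\zeta x\delta=1+y$ now yields,
again by induction,
$$
xm_i=-(q+q^2+\dots+q^i)\,m_{i-1}\qquad(1\leq i<n).
$$
These coefficients are nonzero. So all $m_i$ are nonzero, and every nonzero
submodule contains some $m_i$, hence $m_0$. Thus $M$ is simple.

The span of $m_0,\dots,m_{n-2}$ is an $A'$-submodule of $M$. The quotient is
$\field_{\psi'}$, where $\psi'(g)=\zeta\psi(g)$. Factoring a hyperplane of
$I/I^2$ out of $(R/I^2)\otimes\field_\psi$ produces a nonsplit extension of
$\field_\psi$ by $\field_{\psi'}$. This contradicts Lemma~\ref{le:ext}.
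\end{proof}

In characteristic zero, every finite group of automorphisms of the free algebra
of rank two is conjugate to a group of linear automorphisms~\cite{Co02}.
Combining this with Theorem~\ref{th:pointed} and Corollary~\ref{co:linear}, we
obtain the following.

\begin{corollary}\label{co:ranktwo}
Let $\field$ be algebraically closed of characteristic zero, and let a
finite-dimensional pointed Hopf algebra $H$ act inner faithfully on
$R=\field\langle x,y\rangle$. Then $R^H$ is finitely generated if and only if
the action is linear and scalar with respect to some pair of free generators.
\qed
\end{corollary}

Two examples on $R=\field\langle x,y\rangle$ show why these results cannot be
simplified in positive characteristic.

\begin{example}\label{ex:one}
In characteristic $p$, let a generator $g$ of $\Z_p$ act by $x\mapsto x+1$,
$y\mapsto y$. Take $t=\sum_{c=0}^{p-1}g^c$. Then $t\cdot x^{p-1}=-1$, so $T=S$.
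Writing $\sum a_i\otimes b_i=1-(x\otimes1-1\otimes x)^{p-1}$, we get
$\sum a_itb_i=\sum_c(1-c^{p-1})g^c=1$, so $B=0$. Hence the invariants are
finitely generated, although no point is fixed. Thus $p$-groups must be excluded
from Theorem~\ref{th:pointed}.
\end{example}

\begin{example}\label{ex:two}
In characteristic $2$, let $H=\field[\xi]/(\xi^2-\xi)$ with $\xi$ primitive.
Then $H\cong(\field\Z_2)^*$ and $t=1+\xi$. For any action of $H$, the algebra
$B$ is the quotient of $R$ by the ideal generated by $\xi\cdot x$ and
$\xi\cdot y$. Consider the two derivations
$$
\xi_1\colon x\mapsto x+x^2,\ y\mapsto y;\qquad\qquad
\xi_2\colon x\mapsto x+x^2,\ y\mapsto(1+x)y.
$$
Both satisfy $\xi_i^2=\xi_i$, as one checks on $x$ and $y$. So each defines an
action of $H$ which fixes the point $(x,y)$ and has scalar linear part there.

For $\xi_1$ we have $B\cong\field\times\field$, so the invariants are finitely
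generated. This action fixes two points, while a nontrivial scalar action fixes
only one. By Corollary~\ref{co:linear}, it is not linear with respect to any
free generators. For $\xi_2$, setting $x=1$ maps $B$ onto $\field[y]$, so the
invariants are not finitely generated. Hence the words ``almost strong'' cannot
be omitted from Theorem~\ref{th:main}.
\end{example}

Two questions remain open here. First, we do not know whether conditions (1) and
(2) of Theorem~\ref{th:finite} are equivalent for every nonsemisimple $H$ which
fixes no point. Second, we do not know whether, in characteristic zero and
finite rank at least three, a $\Z_n$-grading whose linear part at a fixed point
lies in degree $1$ is automatically almost strong. Over an algebraically closed
field, a positive solution of the linearization problem for finite cyclic groups
would imply this, and would extend Corollary~\ref{co:ranktwo} to every finite
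rank at least two.

\end{document}
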